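\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hol}{\textup{\textsf{Holant}}}
\newcommand{\holodd}{\hol^{\mathrm{odd}}}
\newcommand{\eo}{\textup{\textsf{EO}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hF}{\widehat{\mathcal{F}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HW}{\mathrm{HW}}
\newcommand{\su}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{From graph covers to a Holant dichotomy at logarithmic girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The complexity of complex-valued Boolean \textsf{Holant} has been classified,
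first in the presence of a signature of odd arity and recently in general. Both
classifications take arbitrary multigraphs as inputs. We prove that every
\#P-hard case remains \#P-hard on simple $n$-vertex graphs whose girth and cyclic
edge-connectivity are both at least $c\log n$, where $c>0$ depends only on the
signature set. No auxiliary signature is assumed. The order $\log n$ is optimal:
with a larger constant, every \textsf{Holant} problem becomes computable in
polynomial time.

Our main tool is a covering lemma that holds on every finite domain. It recovers
the partition function of an instance from those of its covers of prime degree.
It implies that every \textsf{Holant} problem, classified or not, is equivalent to
its restriction to simple graphs whose girth and cyclic edge-connectivity exceed
any given constant.
\end{abstract}

\section{Introduction}

A dichotomy theorem in counting complexity sorts a family of problems into
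polynomial-time computable ones and \#P-hard ones. Its strength depends on how
many problems it covers, and on how restricted the inputs are on which it proves
hardness. For Boolean \hol, the first question has recently been settled. This
article addresses the second.

The problem $\hol(\F)$, introduced in \cite{CLX09}, is specified by a finite set
$\F$ of local functions called signatures. An instance is a graph with a variable
on each edge and a signature on each vertex. The task is to sum the product of
the signatures over all assignments. Perfect matchings, Eulerian orientations and
edge colourings can all be counted in this way.

On the Boolean domain, dichotomies were proved for symmetric signatures
\cite{CGW16}, nonnegative signatures \cite{LW18}, real signatures
\cite{CFS20,SC20}, and complex signatures with both pinning signatures available
\cite{Bac21}. Meng, Wang, Xia and Zheng \cite{MWXZ25} classified $\holodd$, where
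$\F$ is complex-valued and contains a nonzero signature of odd arity. They showed
that the problem is in $\mathrm{FP}^{\mathrm{NP}}$ under an explicit condition
$(\mathcal{PC})$ and is \#P-hard otherwise. Their theorem has since been improved
twice. Guan, Shao and Shi \cite{GSS26} removed the NP oracle. Liu, Meng and Wang
\cite{LMW26}, building on \cite{LM26}, removed the assumption of odd arity.

These theorems allow loops and parallel edges. For a general $\F$ they do not
assert hardness even on simple graphs. One cannot just subdivide the edges,
because $\F$ need not contain a binary signature. Hardness on restricted graphs
has instead been proved for particular families. Examples are graph homomorphisms
with nonnegative weights on simple graphs of bounded degree \cite{GCD23}, and
parameterized counting of matchings at large girth \cite{CDR17}. The closest work
is that of Cai and Govorov \cite{CG20}, who carried the hardness of counting edge
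colourings from regular multigraphs \cite{CGW14} to regular simple graphs.

We treat all signature sets at once, and we exclude small cuts as well as short
cycles. Call a connected simple graph \emph{$k$-solid} if every cycle has at least
$k$ edges and every edge cut that separates two cycles has at least $k$ edges. In
other words, its girth and its cyclic edge-connectivity are at least $k$. Our two
results follow; Section~\ref{sec:main} gives their detailed forms. All signature
values are algebraic numbers.

\begin{theorem}[Covering lemma]\label{thm:easycover}
Let $\F$ be a finite set of signatures on any finite domain, and let $k$ be a
constant. Then $\hol(\F)$ is polynomial-time Turing equivalent to its restriction
to $k$-solid graphs.
\end{theorem}

\begin{theorem}[Dichotomy at logarithmic girth]\label{thm:easymain}
Let $\F$ be a finite set of Boolean signatures. Then either
\begin{enumerate}
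\item $\hol(\F)$ is computable in polynomial time on all multigraphs; or
\item for some $c>0$, it is \#P-hard on $(c\log n)$-solid graphs, where $n$ is the
number of vertices.
\end{enumerate}
In both cases there is a constant $C$ such that $\hol(\F)$ is computable in
polynomial time on $(C\log n)$-solid graphs.
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
 & multigraphs & $k$-solid & $(c\log n)$-solid\\ \hline
Boolean $\holodd$ & \cite{MWXZ25,GSS26} & \textbf{Theorem~\ref{thm:easycover}}
 & \textbf{Theorem~\ref{thm:easymain}}\\ \hline
Boolean \hol & \cite{LMW26} & \textbf{Theorem~\ref{thm:easycover}}
 & \textbf{Theorem~\ref{thm:easymain}}\\ \hline
larger domains & partial results
 & same complexity (\textbf{Theorem~\ref{thm:easycover}}) & open\\ \hline
\end{tabular}
\caption{Classifications of complex-valued \hol, by class of input graphs.}
\label{tab:history}
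\end{table}

Theorem~\ref{thm:easymain} strengthens the hardness side of the dichotomies in
\cite{MWXZ25,GSS26,LMW26}; see Table~\ref{tab:history}. The dividing line is still
$(\mathcal{PC})$, and we take hardness on multigraphs from those papers. Our
contribution is the equivalence between multigraphs and solid graphs, whose proof
uses no dichotomy. In particular, the odd-arity case of
Theorem~\ref{thm:easymain} does not depend on the preprint \cite{LMW26}.

For example, counting perfect matchings in cubic graphs \cite{DL92} remains
\#P-hard at logarithmic girth and cyclic edge-connectivity. For $q\ge r\ge3$,
counting proper edge $q$-colourings of $r$-regular graphs remains \#P-hard on
$k$-solid graphs for every $k$. This contains the non-planar hardness result of
\cite{CG20}.

Section~\ref{sec:prelim} fixes notation and recalls standard tools.
Section~\ref{sec:main} states the results in full and outlines the proofs.
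Sections~\ref{sec:cover} and~\ref{sec:dich} prove Theorems~\ref{thm:easycover}
and~\ref{thm:easymain}, and Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notations}

A \emph{signature} of arity $r$ on a domain of size $q$ is a map
$f:\{0,\dots,q-1\}^r\to\overline{\mathbb Q}$. It is \emph{Boolean} if $q=2$. It is
\emph{degenerate} if it is a tensor product of unary signatures; this includes the
zero signature. The set $\F$ is always finite and fixed, and $d\ge3$ is an upper
bound on its arities. Implied constants may depend on $\F$. Arithmetic is exact,
in a fixed number field. Logarithms have base $2$.

For a binary string $\alpha$, let $\overline\alpha$ be its complement and
$\#_i(\alpha)$ the number of its entries equal to $i$. We write $\HW^{\ge}$ for the
set of strings with $\#_1\ge\#_0$, and define $\HW^{\le},\HW^{>},\HW^{<},\HW^{=}$
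likewise. An \emph{\eo\ signature} is one whose support lies in $\HW^=$. The
signature $f|_{\eo}$ agrees with $f$ on $\HW^=$ and is zero elsewhere. A set of
Boolean signatures is \emph{one-sided} if all its supports lie in $\HW^\ge$ or all
lie in $\HW^\le$. Otherwise it is \emph{two-sided}.

Graphs are finite multigraphs. A loop is a cycle of length $1$, and two parallel
edges form a cycle of length $2$. For a vertex set $S$, let $\delta(S)$ be the set
of edges with exactly one end in $S$. It is a \emph{cyclic cut} if both $S$ and its
complement induce subgraphs that contain a cycle.

\begin{definition}
A graph is \emph{$k$-solid} if it is connected and simple, and each of its cycles
and cyclic cuts has at least $k$ edges.
\end{definition}

The \emph{core} of a graph $G$ is its largest subgraph of minimum degree at least
$2$. A vertex is \emph{heavy} if it has degree at least $3$ in the core. A vertex
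that is heavy in a subgraph of $G$ is heavy in $G$. Let $\gamma(G)$ be the least
number of heavy vertices on a cycle of $G$.

A connected graph is \emph{thin} if $|E|\le|V|$ and \emph{thick} otherwise. If $G$
is thick, suppressing the vertices of degree $2$ in its core gives its
\emph{kernel} $\ker G$. This is a connected graph on the heavy vertices, of minimum
degree at least $3$ and girth $\gamma(G)$. We recover $G$ from $\ker G$ by
subdividing edges and attaching trees. The next two lemmas are standard.

\begin{lemma}\label{lem:kernel}
If a thick graph $G$ has a cyclic cut with $s$ edges, then $\ker G$ has a cyclic
cut with at most $s$ edges.
\end{lemma}
\begin{proof}
Restrict the partition to the heavy vertices. Each side still contains a cycle.
The crossing edges of $\ker G$ correspond to edge-disjoint paths of $G$, and each
of these paths contains a crossing edge.
\end{proof}

\begin{lemma}\label{lem:moore}
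Let $H$ be a graph with $a\ge1$ vertices.
\begin{enumerate}
\item If $H$ has minimum degree at least $3$, it has a cycle of length at most
$2\log a+2$.
\item If $H$ has more than $5a/4$ edges, it has a cycle of length at most
$8\log a+8$.
\end{enumerate}
\end{lemma}
\begin{proof}
If the girth is at least $2r+1$, the paths of length $r$ from a fixed vertex have
distinct ends. Under the first hypothesis this gives $a\ge2^r$, which proves (1).

For (2), take a minimal subgraph with $|E|>\frac54|V|$. It has no vertex of degree
at most $1$, no component that is a cycle, and no path of four vertices of degree
$2$, since deleting any of these preserves the inequality. So it arises from a
graph of minimum degree at least $3$ by subdividing each edge into at most four
edges. Now apply (1).
\end{proof}

\subsection{Frameworks of counting problems}

A \emph{signature grid} $\Omega$ over $\F$ is a graph $(V,E)$ in which each vertex
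$x$ carries a signature $f_x\in\F$, together with a bijection between the edge ends
at $x$ and the variables of $f_x$. We apply graph terminology directly to grids.

\begin{definition}
The problem $\hol(\F)$ asks, given a grid $\Omega$ over $\F$, for
\[
Z(\Omega)=\sum_{\sigma:E\to\{0,\dots,q-1\}}\ \prod_{x\in V}f_x(\sigma|_{E(x)}).
\]
For a function $k=k(n)$, the problem $\hol^{[k]}(\F)$ is its restriction to grids
that are $k(n)$-solid, where $n=|V|$.
\end{definition}

We write $\le_T$ and $\equiv_T$ for polynomial-time Turing reduction and
equivalence. A reduction to $\hol^{[k]}(\F)$ may query only grids that satisfy the
restriction.

The function $Z$ is multiplicative over components. If deleting $t$ given edges
leaves a forest, then $Z(\Omega)$ is computable in time $q^t\,\mathrm{poly}(n)$:
enumerate the values of these edges and sum out the forest from its leaves. In
particular, thin grids can be evaluated in polynomial time.

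\subsection{Fundamental methods}

\subsubsection{Gadget construction and change of basis}

An \emph{$\F$-gate} is a grid that may also have dangling edges. Its signature is
the function of the dangling edges obtained by summing over the internal edges. To
\emph{cut} an edge is to replace it by two dangling edges. We identify a binary
signature with its matrix. Connecting binary gates in series multiplies their
matrices, and joining the two ends of one gate gives its trace.

We regard a Boolean signature as a tensor in $(\mathbb C^2)^{\otimes r}$. Joining
two dangling edges is contraction by the bilinear form $\ip uv=u^{\mathrm T}v$. To
\emph{pin} a variable with a vector $u$ is to contract it with $u$. For a basis
$w_0,w_1$ of $\mathbb C^2$, put
$w_\alpha=w_{\alpha_1}\otimes\dots\otimes w_{\alpha_r}$. If $f$ is expanded in the
tensors $w_\alpha$ and $u_0,u_1$ is the dual basis, then pinning the $j$th variable
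with $u_i$ fixes $\alpha_j=i$.

Let $z_0=(1,\ii)^{\mathrm T}/\sqrt2$ and $z_1=(1,-\ii)^{\mathrm T}/\sqrt2$. Then
\[
\ip{z_0}{z_0}=\ip{z_1}{z_1}=0,\qquad \ip{z_0}{z_1}=1,
\]
and every $u$ with $\ip uu=0$ is a multiple of $z_0$ or $z_1$. Define $\widehat f$
by $f=\sum_\alpha\widehat f(\alpha)z_\alpha$, and let $\hF=\{\widehat f:f\in\F\}$.
This is the holographic transformation used in \cite{MWXZ25}. In this basis every
internal edge pairs a $0$ with a $1$. Counting zeros and ones gives the following
well-known facts.

\begin{lemma}\label{lem:charge}
If $\hF$ consists of \eo\ signatures and $h$ is the signature of an $\F$-gate, then
$\widehat h$ is an \eo\ signature. If $\hF$ is one-sided, then replacing every
$\widehat f$ by $\widehat f|_{\eo}$ preserves the value of every grid.
\end{lemma}

\subsubsection{Graph covers}\label{sec:covers}

We use voltage graphs \cite{GT87}. Fix a direction for each edge of a graph $G$. A
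\emph{voltage assignment} is a map $\varphi$ from the edges to a finite group $P$.
The \emph{$P$-cover} $G^\varphi$ has vertex set $V\times P$. For each edge $e$ from
$x$ to $y$ and each $h\in P$, it has an edge $(e,h)$ from $(x,h)$ to
$(y,h\varphi(e))$. A cover of a grid is again a grid: $(x,h)$ carries $f_x$, and
$(e,h)$ occupies the same variables as $e$.

The voltage of a walk is the product of the voltages of its edges, inverted for
edges traversed backwards. A walk is \emph{reduced} if no step is immediately
followed by its reverse. A cycle of $G^\varphi$ projects to a closed reduced walk
of the same length and of trivial voltage. Every closed reduced walk of positive
length contains a cycle as a subwalk.

Let $G$ be thick and let $\varphi$ be a voltage assignment on $\ker G$. We transfer
it to $G$ by placing $\varphi(e)$ on one edge of the path that represents $e$, and
the identity on all remaining edges. Then $G^\varphi$ arises from
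$(\ker G)^\varphi$ by subdividing edges and attaching trees. Hence its components
are thick, and their kernels are the components of $(\ker G)^\varphi$.

\subsubsection{Polynomial interpolation}

We use the familiar stretching argument (see, e.g., \cite{DG00}). We include the
proof because our gate will grow with the input.

\begin{lemma}\label{lem:interp}
Let $\Omega$ be a Boolean grid with $m$ edges, and let $W$ be a binary gate with
invertible matrix $N$. Let $\Omega_j$ be obtained by replacing each edge of
$\Omega$ by $j$ copies of $W$ in series. Then $Z(\Omega)$ is computable in
polynomial time from $\tr N$, $\tr N^2$ and $Z(\Omega_1),\dots,Z(\Omega_{m+1})$.
\end{lemma}
\begin{proof}
There is a homogeneous polynomial $Q$ of degree $m$ with $Z(\Omega_j)=Q(N^j)$ for
all $j\ge0$, where $\Omega_0=\Omega$. Let $\lambda,\mu\neq0$ be the eigenvalues of
$N$. If $\lambda\ne\mu$, then $Q(N^j)$ is a linear combination of the sequences
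$(\lambda^i\mu^{m-i})^j$. If $\lambda=\mu$, it is $\lambda^{mj}$ times a polynomial
in $j$ of degree at most $m$. In both cases it satisfies the linear recurrence with
characteristic polynomial $\chi(t)=\prod_{i=0}^m(t-\lambda^i\mu^{m-i})$.

The two traces give $\det N=((\tr N)^2-\tr N^2)/2$, and hence a $2\times2$
companion matrix with eigenvalues $\lambda,\mu$. We compute $\chi$ as the
characteristic polynomial of the $m$th symmetric power of this matrix. Since
$\chi(0)\ne0$, the recurrence determines $Z(\Omega_0)$.
\end{proof}

\subsection{Known dichotomies}

We recall condition $(\mathcal{PC})$ of \cite{MWXZ25} so that our statements are
complete. Its form plays no role in the proofs.

Let $\mathscr A$ consist of the signatures
$\lambda\,\mathbf 1_U\,\ii^{\ell_1+\dots+\ell_t}$, where $U$ is an affine subspace
of $\mathbb F_2^r$ and the $\ell_j$ are affine forms over $\mathbb F_2$, read as
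integers $0$ or $1$. Let $\mathscr P$ consist of the products of unary signatures,
binary equalities and binary disequalities. Let $\mathscr L$ consist of those $f$
for which $x\mapsto e^{\pi\ii\sum_j\alpha_jx_j/4}f(x)$ lies in $\mathscr A$ for
every $\alpha\in\su f$. The set $\F$ is \emph{$\mathscr C$-transformable} if some
invertible matrix $M$ has $M^{\mathrm T}M\in\mathscr C$ and
$(M^{-1})^{\otimes r}f\in\mathscr C$ for every $f\in\F$, where $r$ is the arity of
$f$.

Call a set of \eo\ signatures \emph{easy} if it has two properties. First, for one
choice of $U\in\{\HW^>,\HW^<\}$, every member $f$ has
$\alpha\oplus\beta\oplus\eta\in\su f\cup U$ for all $\alpha,\beta,\eta\in\su f$.
Second, for one choice of $\mathscr C\in\{\mathscr A,\mathscr P\}$, every member and
every perfect pairing of its variables, the restriction to the strings that differ
on each pair lies in $\mathscr C$. Condition $(\mathcal{PC})$ requires at least one
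of the following.
\begin{enumerate}
\item $\hF$ is one-sided and $\{\widehat f|_{\eo}:f\in\F\}$ is easy.
\item $\hF$ is two-sided, each member is supported on a single Hamming weight, and
an easy set results when each member is padded to an \eo\ signature by tensor
factors $(1,0)$ only or $(0,1)$ only.
\item Every member of $\F$ is a tensor product of signatures of arity at most $2$.
\item Every member of $\hF$ is a tensor product of signatures supported on strings
with at most one $1$; or the same holds with $0$ in place of $1$.
\item $\F$ is $\mathscr A$-, $\mathscr P$- or $\mathscr L$-transformable.
\end{enumerate}

\begin{theorem}[\cite{MWXZ25,GSS26,LMW26}]\label{thm:known}
Let $\F$ be a finite set of algebraic Boolean signatures. If $\F$ satisfies
$(\mathcal{PC})$, then $\hol(\F)$ is computable in polynomial time. Otherwise
$\hol(\F)$ is \#P-hard under polynomial-time Turing reductions.
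\end{theorem}

If $\F$ contains a nonzero signature of odd arity, this is the main theorem of
\cite{MWXZ25} combined with \cite{GSS26}. The general statement is
\cite[Theorem~1.1]{LMW26}.

\section{Main results}\label{sec:main}

The first result holds on every finite domain. We prove it in
Section~\ref{sec:cover}.

\begin{theorem}[Covering lemma]\label{thm:cover}
Let $\F$ be a finite set of algebraic signatures on a finite domain. Given a thick
grid $\Omega$ over $\F$ with $n$ vertices, one can construct in polynomial time
$O(n)$ thick covers $\Omega'$ of $\Omega$ such that
\begin{enumerate}
\item each $\Omega'$ has $\gamma(\Omega')\ge\gamma(\Omega)+1$;
\item every cyclic cut of each $\Omega'$ has at least $\gamma(\Omega)/4$ edges;
\item $Z(\Omega)$ is computable in polynomial time from the values $Z(\Omega')$.
\end{enumerate}
Consequently, $\hol^{[k]}(\F)\equiv_T\hol(\F)$ for every constant $k$.
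\end{theorem}

The second result is proved in Section~\ref{sec:dich}.

\begin{theorem}[Dichotomy at logarithmic girth]\label{thm:main}
Let $\F$ be a finite set of algebraic Boolean signatures of arity at most $d$. There
is a constant $c=c(\F)>0$ such that
\[
\hol^{[c\log n]}(\F)\equiv_T\hol(\F).
\]
Hence $\hol^{[c\log n]}(\F)$ is computable in polynomial time if $\F$ satisfies
$(\mathcal{PC})$, and is \#P-hard otherwise. In contrast, $\hol^{[5d\log n]}(\F)$ is
always computable in polynomial time.
\end{theorem}

\begin{remark}
All reductions are deterministic. The queries in Theorem~\ref{thm:cover} are covers
of the input, so they inherit any bipartition of it. That theorem therefore also
holds for the bipartite problems $\hol(\F\mid\mathcal G)$, in which the two sides
carry signatures from $\F$ and from $\mathcal G$.
\end{remark}

The proof of Theorem~\ref{thm:cover} starts from a congruence: a $\ZZ_p$-cover
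$\Omega'$ of $\Omega$ satisfies $Z(\Omega')\equiv Z(\Omega)^p\pmod p$. Congruences of
this kind go back to Murasugi's work on periodic knots \cite{Mur71}, and Chbili
\cite{Chb11} gives a version for graph polynomials. Discarding orbits of size $p$ is
also standard in modular counting \cite{FJ15}. We turn the congruence into a
reduction for exact counting by using many primes. The voltages are unconstrained,
so we can choose them to destroy short cycles and small cuts.

Each application of Theorem~\ref{thm:cover} enlarges the instance polynomially, so
we can afford only a constant number of them. For Theorem~\ref{thm:main} we take
$g$ close to $\log n$ and proceed in four steps.
\begin{enumerate}
\item Construct a grid of size $2^{O(g)}$ with $\gamma\ge g+2$ and nonzero value. Cut
one of its edges to obtain a binary gate.
\item From this gate, build a binary gate with an invertible matrix, still without
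short cycles or short paths between its ends.
\item Put chains of the new gate on all edges of the input and interpolate.
\item Apply Theorem~\ref{thm:cover} once to remove the small cuts.
\end{enumerate}

Cutting an edge of a suitable simple graph to obtain an edge gadget is an idea used
in \cite{CG20}. For arbitrary complex signatures it meets two obstacles. In Step~1,
cancellation may make the value zero. We rule this out by applying the congruence
to a $p$-group version of Margulis's graphs of large girth \cite{Mar82}. In Step~2,
the gate from Step~1 may have rank one. We then use its two unary factors as pins
and build another gate.

\section{Covering lemma}\label{sec:cover}

Multiplying all signatures by a positive integer changes $Z$ by a known factor. We
may therefore assume that their values lie in the ring of integers $\OO$ of a fixed
number field.

\begin{lemma}\label{lem:frob}
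Let $p$ be a prime and $P$ a finite $p$-group. Every $P$-cover $\Omega^\varphi$ of a
grid $\Omega$ satisfies
\[
Z(\Omega^\varphi)\equiv Z(\Omega)^{|P|}\pmod{p\OO}.
\]
\end{lemma}
\begin{proof}
The group $P$ acts on $\Omega^\varphi$ by left multiplication on the second
coordinate. This preserves the signatures and the positions of their variables. So
$P$ permutes the edge assignments and preserves their weights. An orbit with more
than one element has size divisible by $p$, and contributes $0$ modulo $p$.

The fixed assignments are those that are constant on the lifts of each edge. They
correspond to the assignments $\sigma$ of $\Omega$. If $\sigma$ has weight
$\omega(\sigma)$, then its lift has weight $\omega(\sigma)^{|P|}$. Since
$x\mapsto x^p$ is additive modulo $p$, we have
$\sum_\sigma\omega(\sigma)^{|P|}\equiv(\sum_\sigma\omega(\sigma))^{|P|}$.
\end{proof}

For instance, the Heawood graph is a $\ZZ_7$-cover of the graph with two vertices
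and three parallel edges. These graphs have $24$ and $3$ perfect matchings, and
$24\equiv3^7\pmod7$.

\begin{lemma}\label{lem:voltage}
Let $H$ be a connected graph with $a$ vertices, all of degree between $3$ and $d$,
and with girth $\gamma$. Put $L=8\log a+8$, and let $p>d^L$ be a prime. In time
polynomial in $a$ and $p$ one can construct a connected $\ZZ_p$-cover of $H$ that has
girth at least $\gamma+1$ and no cyclic cut with fewer than $\gamma/4$ edges.
\end{lemma}
\begin{proof}
Each edge lies on at most $d^L$ cycles of length at most $L$, and we can list them.
Assign voltages to the edges one at a time. When the last edge of such a cycle is
reached, exactly one value would give the cycle voltage $0$. Since $p>d^L$, we can
avoid all these values. We obtain an assignment $\varphi$ for which
\begin{equation}\label{eq:short}
\text{every cycle of $H$ of length at most $L$ has nonzero voltage.}
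\end{equation}
By Lemma~\ref{lem:moore}, $\gamma\le L<p$. So the voltage of some cycle generates
$\ZZ_p$, and $H^\varphi$ is connected.

A cycle of $H^\varphi$ of length at most $\gamma$ would project to a closed reduced
walk of length at most $\gamma$ and voltage $0$. This walk contains a cycle, so it
would itself be a cycle of length $\gamma$, contrary to \eqref{eq:short}. Hence
$H^\varphi$ has girth at least $\gamma+1$.

Now let $S$ be a vertex set of $H^\varphi$ with $s=|\delta(S)|<\gamma/4$. For
$x\in V(H)$ put $S_x=\{h\in\ZZ_p:(x,h)\in S\}$. For an edge $e$ from $x$ to $y$, the
number of its lifts in $\delta(S)$ is
\begin{equation}\label{eq:lifts}
\bigl|(S_x+\varphi(e))\,\triangle\,S_y\bigr|\ \ge\ \bigl||S_x|-|S_y|\bigr|.
\end{equation}
Let $B$ be the set of edges with a lift in $\delta(S)$, so that $|B|\le s$. Let
$T=\{x:0<|S_x|<p\}$. By \eqref{eq:lifts}, an edge outside $B$ has both or neither of
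its ends in $T$.

Consider a cycle of $H[T]-B$ that passes through $x$ and has voltage $h$. Then
$S_x+h=S_x$. Since $S_x$ is a nonempty proper subset of $\ZZ_p$, this forces $h=0$.
By \eqref{eq:short}, the graph $H[T]-B$ thus has no cycle of length at most $L$. By
Lemma~\ref{lem:moore} it has at most $\frac54|T|$ edges. Summing the degrees in $H$
over $T$ gives
\[
3|T|\le\tfrac52|T|+2|B|,\qquad\text{so}\qquad |T|\le4s<\gamma .
\]
Therefore $H[T]$ is a forest, and $T\times\ZZ_p$ induces a forest in $H^\varphi$.

If $S_x=\emptyset$ and $S_y=\ZZ_p$ for some $x$ and $y$, then summing
\eqref{eq:lifts} along a path from $x$ to $y$ gives $s\ge p$, which is false. So $S$
or its complement lies in $T\times\ZZ_p$. Hence $\delta(S)$ is not a cyclic cut.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Fix a $\ZZ$-basis of $\OO$, and let $\|\cdot\|$ be the $\ell_1$-norm in this basis.
It satisfies $\|xy\|=O(\|x\|\|y\|)$. The value $Z(\Omega)$ is a sum of at most
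$q^{dn}$ products of $n$ signature values. So $\|Z(\Omega)\|<2^{An}$ for an integer
$A$ that depends only on $\F$.

Let $H=\ker\Omega$, with $L$ as in Lemma~\ref{lem:voltage}. Take the first $An+1$
primes that exceed both $d^L$ and the absolute value of the discriminant of $\OO$.
Since $d^L=n^{O(1)}$, Chebyshev's estimate shows that these primes are $n^{O(1)}$.
For each of them, take the voltages from Lemma~\ref{lem:voltage} and transfer them
to $\Omega$ as in Section~\ref{sec:covers}. The resulting cover $\Omega_p$ is thick,
with kernel $H^\varphi$. Properties 1 and 2 follow from Lemmas~\ref{lem:voltage}
and~\ref{lem:kernel}.

Each chosen prime $p$ is unramified, so $\OO/p\OO$ is a product of finite fields.
The map $x\mapsto x^p$ is therefore an $\mathbb F_p$-linear bijection of $\OO/p\OO$,
and we can compute and invert its matrix. By Lemma~\ref{lem:frob}, this gives
$Z(\Omega)$ modulo $p\OO$ from $Z(\Omega_p)$. The product of the primes is at least
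$2^{An+1}$, so the Chinese remainder theorem gives every coordinate of $Z(\Omega)$.
This proves Property 3.

For the last assertion, we may assume that $k$ is a positive integer. Evaluate the
thin components of the input directly. Each thick component has $\gamma\ge1$. Apply
the construction to it recursively, to depth $4k$. Before the last round all grids
have $\gamma\ge4k$, so after it all grids are $k$-solid. The depth is constant, so
the total time is polynomial.
\end{proof}

\section{Dichotomy at logarithmic girth}\label{sec:dich}

In this section all signatures are Boolean, and $g\ge2$ is an integer. The cycles,
paths and heavy vertices of a gate are those of its graph without the dangling
edges.

\begin{definition}
A gate is \emph{$g$-sparse} if it has the following properties.
\begin{enumerate}
\item[(S1)] Every cycle contains at least $g$ heavy vertices.
\item[(S2)] Every path between the ends of two different dangling edges contains at
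least $g$ heavy vertices. A single vertex counts as a path.
\item[(S3)] Every component with a dangling edge contains a cycle.
\end{enumerate}
A \emph{$g$-wire} is a $g$-sparse $\F$-gate with exactly two dangling edges. It is
\emph{invertible} if its matrix is invertible.
\end{definition}

Most of this section is devoted to the following lemma.

\begin{lemma}\label{lem:wire}
Suppose that
\begin{enumerate}
\item[(i)] some thick grid over $\F$ has nonzero value;
\item[(ii)] $\F$ contains a non-degenerate signature $f$ of arity at least $3$;
\item[(iii)] $\hF$ is two-sided or consists of \eo\ signatures.
\end{enumerate}
Then, given $g$, one can construct in time $2^{O(g)}$ a list of $g$-wires of which at
least one is invertible.
\end{lemma}

We assume (i)--(iii) and fix $f$ until the lemma is proved in
Section~\ref{sec:final}. Section~\ref{sec:sparse} provides the constructions.
Sections~\ref{sec:two} and~\ref{sec:eo} treat the two alternatives in (iii).

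\subsection{Construction of sparse gates}\label{sec:sparse}

The first lemma is Margulis's argument \cite{Mar82}, carried out modulo a prime
power so that the group is a $p$-group.

\begin{lemma}\label{lem:margulis}
Fix a graph $H$ and a prime $p$. Given $g$, one can construct in time $2^{O(g)}$ a
$p$-group $P$ and a $P$-cover of $H$ of girth at least $g+2$.
\end{lemma}
\begin{proof}
Let $A=\left(\begin{smallmatrix}1&p\\0&1\end{smallmatrix}\right)$ and
$B=A^{\mathrm T}$. Nonzero powers of $A$ map $\{(x,y):|x|<|y|\}$ into
$\{(x,y):|x|>|y|\}$, and nonzero powers of $B$ do the reverse. By the ping-pong
lemma, $A$ and $B$ freely generate a free group. Hence so do the matrices
$B_i=A^iBA^{-i}$ for $1\le i\le|E(H)|$.

Let $\rho\ge2$ bound the absolute row sums of all $B_i^{\pm1}$, and let $t$ be least
with $p^t>\rho^{g+1}+1$. The group
\[
P=\{X\in\mathrm{SL}_2(\ZZ/p^t\ZZ):X\equiv I\bmod p\}
\]
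has order $p^{3(t-1)}=2^{O(g)}$. Give the $i$th edge the voltage $B_i\bmod p^t$. A
reduced walk of length between $1$ and $g+1$ spells a nonempty reduced word in the
$B_i$. The value of this word is an integer matrix different from $I$, with entries
at most $\rho^{g+1}$ in absolute value. So it also differs from $I$ modulo $p^t$, and
the walk is not the projection of a cycle.
\end{proof}

\begin{lemma}\label{lem:seed}
One can construct in time $2^{O(g)}$ a $g$-wire $W_0$ whose matrix has nonzero trace.
\end{lemma}
\begin{proof}
Scale the signatures into $\OO$ as in Section~\ref{sec:cover}. Fix a thick grid
$\Omega_0$ with $Z(\Omega_0)\neq0$, and a prime $p$ that does not divide the field
norm of $Z(\Omega_0)$. Then $Z(\Omega_0)$ is a unit modulo $p\OO$. Apply
Lemma~\ref{lem:margulis} to $\ker\Omega_0$ and transfer the voltages to $\Omega_0$.
By Lemma~\ref{lem:frob}, the resulting cover has nonzero value. So any component
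$\Omega_1$ of it has $Z(\Omega_1)\ne0$. This component is thick, and
$\gamma(\Omega_1)\ge g+2$.

Let $W_0$ be obtained by cutting an edge of the core of $\Omega_1$. Its trace is
$Z(\Omega_1)$. The cut destroys one edge of the simple graph $\ker\Omega_1$, and the
rest of that graph has minimum degree at least $2$. So at most two vertices cease to
be heavy, and every component still contains a cycle. This gives (S1) and (S3). A
path between the two dangling edges forms a cycle of $\Omega_1$ together with the cut
edge, which gives (S2).
\end{proof}

We build further gates by attaching sparse gates to \emph{frames}. A frame is an
$\F$-gate in which some dangling edges are marked. We use two kinds.

A \emph{vertex frame} is a single vertex with no internal edge. Either all its edges
are marked, or it carries $f$ and all its edges but one are marked.

A \emph{theta frame} $\Theta(D)$ is specified by a set $D$ of $s\ge2$ variables of
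$f$. Start with the graph on two vertices joined by $s$ parallel edges, labelled by
the elements of $D$. Apply Lemma~\ref{lem:margulis} with $p=2$ and take one component
of the cover. This is a bipartite graph of size $2^{O(g)}$ and girth at least $g+2$,
in which each vertex meets one edge of each label. Put $f$ on every vertex, and let
an edge with label $j$ occupy the variable $j$ at both ends. The variables outside
$D$ become marked dangling edges. Finally, cut one edge, which creates two unmarked
dangling edges. The edges with two given labels form disjoint cycles, so the cut edge
was not a bridge. Thus $\Theta(D)$ is connected.

\begin{lemma}\label{lem:assembly}
Take disjoint copies of some $g$-sparse gates and of some frames, possibly none. Join
every marked edge to a dangling edge of one of the sparse gates. Join any further
pairs of dangling edges of the sparse gates. The result is $g$-sparse.
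\end{lemma}
\begin{proof}
Heavy vertices stay heavy. Consider a cycle, or a path between two dangling edges,
that meets one of the sparse gates. Either it is a cycle of that gate, or it contains
a path of that gate between two different dangling edges. In both cases it has at
least $g$ heavy vertices.

It remains to consider cycles inside a frame, and paths inside a frame between two
unmarked edges. A vertex frame has none. In $\Theta(D)$ each of them has at least
$g+2$ vertices, so it suffices to show that all but two vertices of $\Theta(D)$ are
heavy. If $s\ge3$, this already holds in the frame itself. If $s=2$, the frame is a
path, and each of its vertices has a marked edge because $f$ has arity at least $3$.
By (S3), this edge leads along a path to a cycle in a sparse gate. These edges, paths
and cycles, together with the frame, form a subgraph of minimum degree at least $2$.
The inner vertices of the frame have degree at least $3$ in it, so they are heavy.

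Finally, a frame with an unmarked edge contains a cycle or has a marked edge. This
gives (S3).
\end{proof}

\begin{lemma}\label{lem:theta}
Pin the variables of $f$ outside $D$ with some vectors, and let $h$ be the resulting
signature of arity $s=|D|\ge2$. Let $N$ be the matrix of $\Theta(D)$ when every vertex
is pinned in this way.
\begin{enumerate}
\item If $s=2$ and $h$ is invertible, then $N$ is invertible.
\item Let $w_0,w_1$ be a basis whose Gram matrix $(\ip{w_i}{w_j})$ is diagonal or
antidiagonal. If $h=a\,w_\alpha+b\,w_{\overline\alpha}$ with $ab\ne0$, then $N$ is
invertible.
\item If the Gram matrix is diagonal and $h=b\,w_1^{\otimes s}$ with $b\neq0$, then
$N$ is a nonzero multiple of $w_1\otimes w_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), $N$ is a product of copies of $h$ and $h^{\mathrm T}$.

In (2), expand $N$ by choosing one of the two terms of $h$ at each vertex. The Gram
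matrix is invertible, and each edge occupies the same variable at both ends. So in the
diagonal case an edge contributes a nonzero factor exactly when its ends make the same
choice. In the antidiagonal case it does so exactly when they make different choices.
The frame is connected and bipartite. In either case, therefore, exactly two global
choices contribute, and they differ at every vertex. Thus
\[
N=a'\,w_i\otimes w_j+b'\,w_{1-i}\otimes w_{1-j}
\]
for some $i,j\in\{0,1\}$ and $a'b'\ne0$. This matrix is invertible.

In (3), the same expansion has a single term, and that term is nonzero.
\end{proof}

\subsection{The two-sided case}\label{sec:two}

Suppose that $\hF$ is two-sided and that $W_0$ is not invertible. Then the signature of
$W_0$ is $u\otimes v$ for some vectors $u,v$. Its trace is $\ip uv\ne0$.

Call a nonzero vector $w$ \emph{available} once we have built a $g$-sparse $\F$-gate
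whose signature is a nonzero multiple of $w^{\otimes r}$ for some $r\ge1$.

\begin{lemma}\label{lem:pin}
Let $h$ be the signature of a frame whose marked edges are pinned with available
vectors. If $h$ is a nonzero multiple of $w$ or of $w\otimes w$, where $w\ne0$, then
$w$ is available. If $h$ is binary and invertible, then we obtain an invertible
$g$-wire.
\end{lemma}
\begin{proof}
Let $R$ be the product of the exponents $r$ of the distinct vectors used as pins. In
$R$ copies of the frame, each vector is needed a multiple of its exponent many times.
So all pins can be supplied by whole copies of the corresponding gates. By
Lemma~\ref{lem:assembly}, we obtain a $g$-sparse gate whose signature is a nonzero
multiple of $h^{\otimes R}$. This proves the first claim. For the second, connect the
$R$ factors in series. The result is a $g$-wire by Lemma~\ref{lem:assembly}, and its
matrix is a nonzero multiple of $h^R$.
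\end{proof}

The next lemma plays the role of the decomposition lemma of \cite{LW18,MWXZ25}. As
there, we use up the unwanted factor in a configuration of nonzero value. Here that
configuration must also be sparse.

\begin{lemma}\label{lem:uv}
Both $u$ and $v$ are available.
\end{lemma}
\begin{proof}
By symmetry it suffices to treat $v$. If $\ip uu\ne0$, join the $u$-ends of two copies
of $W_0$. Otherwise $u$ is a multiple of $z_0$ or of $z_1$. The two cases are
symmetric, so assume the first. Then $\ip{z_0}v\ne0$.

Since $\hF$ is two-sided, there is an $h\in\F$ such that $\su\widehat h$ meets
$\HW^>$. Choose $\alpha\in\su\widehat h$ of maximum Hamming weight, so that
$r=\#_1(\alpha)-\#_0(\alpha)>0$. Pin the $j$th variable of $h$ with $u$ if
$\alpha_j=1$, and with $v$ otherwise. A term $\widehat h(\beta)z_\beta$ can survive only
if $\beta_j=1$ whenever $\alpha_j=1$. By maximality this forces $\beta=\alpha$. The
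result is therefore
\[
\widehat h(\alpha)\,\ip{z_1}u^{\#_1(\alpha)}\ip{z_0}v^{\#_0(\alpha)}\ne0 .
\]
Supply these pins by $\#_1(\alpha)$ copies of $W_0$. All the $u$-ends are used, and $r$
of the $v$-ends remain. The gate is $g$-sparse by Lemma~\ref{lem:assembly}, and its
signature is a nonzero multiple of $v^{\otimes r}$.
\end{proof}

\begin{lemma}\label{lem:onepin}
We obtain either an invertible $g$-wire or two linearly independent available vectors.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:uv}, we may assume that $u$ and $v$ are proportional. Then
$\ip uu\ne0$, so $w_0=u$ extends to a basis $w_0,w_1$ with a diagonal Gram matrix.
Expand $f$ in this basis. Since $f$ is non-degenerate, some nonzero string $\alpha$ has
a nonzero coefficient. Choose such an $\alpha$ of minimum weight $s$, and let $D$ be the
set of positions of its ones. Pinning the other variables with $w_0$ gives
\[
h=a\,w_0^{\otimes s}+b\,w_1^{\otimes s},\qquad b\ne0 .
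\]
If $s=1$, then $h$ is independent of $w_0$, and it is available by Lemma~\ref{lem:pin}
applied to a vertex frame. If $s\ge2$, apply Lemmas~\ref{lem:theta} and~\ref{lem:pin}
to $\Theta(D)$. They give an invertible $g$-wire when $a\ne0$, and they make $w_1$
available when $a=0$.
\end{proof}

With two independent pins we can pass to a minimal non-degenerate restriction of $f$.
Arguments of this type are familiar from the study of $\hol^c$ \cite{Bac21}.

\begin{lemma}\label{lem:minimal}
By fixing some variables of a non-degenerate Boolean signature to constants, one can
obtain either an invertible binary signature, or a signature of arity at least $3$ whose
support is a complementary pair $\{\alpha,\overline\alpha\}$.
\end{lemma}
\begin{proof}
Let $h$ be a non-degenerate restriction of minimum arity $s$. Then $s\ge2$, and if $s=2$
we are done. Let $s\ge3$. By minimality, the restrictions of $h$ to $x_1=0$ and to
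$x_1=1$ are products $A_2\otimes\dots\otimes A_s$ and $B_2\otimes\dots\otimes B_s$ of
unary signatures. They are linearly independent, since otherwise $h$ would be
degenerate. So all $A_j$ and $B_j$ are nonzero, and the set $J$ of indices $j$ for which
$A_j$ and $B_j$ are independent is nonempty.

Suppose that $A_j(i)B_j(i)\ne0$ for some $i$ and some $j$ with
$J\setminus\{j\}\neq\emptyset$. After fixing $x_j=i$, the two restrictions are still
independent. This gives a non-degenerate signature of arity $s-1$, a contradiction.
Any $j\notin J$ would lead to this situation, so $J=\{2,\dots,s\}$. Now $|J|\ge2$, and
hence $A_j$ and $B_j$ have disjoint supports for every $j$. The support of $h$ is
therefore a complementary pair.
\end{proof}

\begin{lemma}\label{lem:twopins}
If two linearly independent vectors $u_0,u_1$ are available, then we obtain an
invertible $g$-wire.
\end{lemma}
\begin{proof}
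Let $w_0,w_1$ be the dual basis. Apply Lemma~\ref{lem:minimal} to the coefficients of
$f$ in this basis. The resulting restriction $h$, on a set $D$ of $s$ variables, is
obtained by pinning with $u_0$ and $u_1$. If $s=2$, we are done by
Lemmas~\ref{lem:theta}(1) and~\ref{lem:pin}. Otherwise
$h=a\,w_\alpha+b\,w_{\overline\alpha}$ with $ab\ne0$. If the Gram matrix of $w_0,w_1$ is
diagonal or antidiagonal, we are done by Lemmas~\ref{lem:theta}(2) and~\ref{lem:pin}.

In the remaining case the Gram matrix, being invertible, has a row with no zero entry.
So $\ip{w_i}{w_0}\ip{w_i}{w_1}\ne0$ for some $i$. One of $\alpha$ and $\overline\alpha$
begins with $i$. Pin the last $s-1$ variables of $h$ with $u_0,u_1$ according to that
string. This gives a nonzero multiple of $w_i$, so $w_i$ is available by
Lemma~\ref{lem:pin}. Pinning the last $s-2$ variables of $h$ with $w_i$ now gives
\[
a'\,w_{\alpha_1}\otimes w_{\alpha_2}+b'\,w_{1-\alpha_1}\otimes w_{1-\alpha_2},
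\qquad a'b'\ne0 .
\]
This is an invertible binary signature obtained from $f$ with available pins, so
Lemmas~\ref{lem:theta}(1) and~\ref{lem:pin} apply.
\end{proof}

\subsection{The \eo\ case}\label{sec:eo}

For \eo\ signatures the two factors of $W_0$ cannot be separated. We use them in equal
numbers instead.

\begin{lemma}\label{lem:eo}
If $\hF$ consists of \eo\ signatures and $W_0$ is not invertible, then we obtain an
invertible $g$-wire from one theta frame and copies of $W_0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:charge}, the signature of $W_0$ is a linear combination of
$z_0\otimes z_1$ and $z_1\otimes z_0$. It has rank one, so exactly one of the two
coefficients is nonzero. Thus one end of $W_0$ supplies $z_0$ and the other supplies
$z_1$.

Since $f$ is non-degenerate, $\su\widehat f$ contains at least two strings. Choose
distinct $\alpha,\beta\in\su\widehat f$ at minimum Hamming distance, and let $D$ be the
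set of positions where they differ. They have the same weight, so $|D|\ge2$ and $\alpha$
has equally many zeros and ones in $D$. Since $\alpha\in\HW^=$, the same holds outside
$D$.

Pin each variable $j\notin D$ with $z_{1-\alpha_j}$, which fixes its index to
$\alpha_j$. By the choice of $\alpha$ and $\beta$, the result is
$\widehat f(\alpha)z_{\alpha|_D}+\widehat f(\beta)z_{\beta|_D}$, and $\alpha|_D$ and
$\beta|_D$ are complementary. By Lemma~\ref{lem:theta}(2), the pinned frame $\Theta(D)$
has an invertible matrix. It uses $z_0$ and $z_1$ equally often, so copies of $W_0$
supply all its pins with no end left over. The result is a $g$-wire by
Lemma~\ref{lem:assembly}.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:final}

\begin{proof}[Proof of Lemma~\ref{lem:wire}]
Construct $W_0$ by Lemma~\ref{lem:seed} and put it on the list. If it is not invertible,
then an invertible $g$-wire is given by Lemmas~\ref{lem:uv}, \ref{lem:onepin}
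and~\ref{lem:twopins} in the two-sided case, and by Lemma~\ref{lem:eo} in the \eo\ case.

The algorithm does not know the signature of $W_0$, so it follows every branch of these
constructions. A branch has a bounded number of steps. Each step either joins dangling
edges of at most two copies of an earlier gate, or attaches earlier gates to copies of a
frame. A step of the second kind is specified by the kind of frame, a signature of $\F$,
its pinned variables, and for each of these the earlier gate or the end of $W_0$ that
supplies the pin. These choices determine the exponents $r$ and $R$. Edges that supply
the same pin can be matched to marked edges in any order.

Hence the number of branches is bounded independently of $g$, and each step multiplies
the size by at most $2^{O(g)}$. Lemma~\ref{lem:assembly} does not refer to signature
values, so every branch that can be carried out yields $g$-sparse gates. We list those
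with two dangling edges. The vectors $u,v,u_i,w_i$ occur only in the analysis and are
never computed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that $\hol(\F)\le_T\hol^{[c\log n]}(\F)$ for some $c>0$. The converse
reduction is trivial.

If $\hF$ is one-sided, replace every $\widehat f$ by $\widehat f|_{\eo}$. By
Lemma~\ref{lem:charge}, this changes neither the graph nor the value of any instance. So
we may assume condition (iii) of Lemma~\ref{lem:wire}. If (i) fails, then every thick
component has value $0$, and $\hol(\F)$ is computable in polynomial time. If (ii) fails,
split each vertex of degree at least $3$ into its unary factors. All components become
thin, and again $\hol(\F)$ is computable in polynomial time. In these two cases the
reduction needs no queries, so we assume (i)--(iii).

Let $\Omega$ be an instance with $n\ge2$ vertices and $m$ edges, and put
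$g=\lceil\log n\rceil+2$. Lemma~\ref{lem:wire} gives a list of $g$-wires in polynomial
time. For each wire, with matrix $N$, close one copy into a ring and two copies into
another ring. These grids have values $\tr N$ and $\tr N^2$, which determine $\det N$. So
their values identify an invertible wire $W$ on the list. By Lemma~\ref{lem:interp}, it
then suffices to evaluate the grids $\Omega_1,\dots,\Omega_{m+1}$ built from $W$.

All these grids have size $n^{O(1)}$. They are $g$-sparse by Lemma~\ref{lem:assembly},
where the vertices of $\Omega$ serve as vertex frames with all edges marked. Evaluate
their thin components directly. Each thick component has $\gamma\ge g$, and we apply the
construction of Theorem~\ref{thm:cover} to it once. The resulting covers are the only
oracle queries. They are connected, have girth at least $g+1\ge3$, and have no cyclic cut
with fewer than $g/4$ edges. Each has $n'\le n^b$ vertices, where $b$ depends only on
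$\F$. Since
\[
\frac g4\ \ge\ \frac{\log n}4\ \ge\ \frac{\log n'}{4b},
\]
each query is $(c\log n')$-solid for $c=1/(4b)$. This proves the equivalence. The
dichotomy now follows from Theorem~\ref{thm:known}.

It remains to evaluate a $(5d\log n)$-solid grid $\Omega$ in polynomial time. We may
assume that $\Omega$ is thick and $n\ge2$. By Lemma~\ref{lem:moore}, a shortest cycle of
$\ker\Omega$ gives a cycle $C$ of $\Omega$ with at most $2\log n+2$ heavy vertices. Let
$E_0$ be the set of edges incident with these vertices. Then $|E_0|\le4d\log n$.

Suppose that a cycle $C'$ avoids the heavy vertices of $C$. The other vertices of $C$ have
degree $2$ in the core, so $C'$ is disjoint from $C$. Delete the edges of $E_0$ that are
not on $C$, and let $S$ be the vertex set of the component containing $C$. This component
consists of $C$ and trees attached to it, so it is disjoint from $C'$. Thus
$\delta(S)\subseteq E_0$ is a cyclic cut of $\Omega$ with fewer than $5d\log n$ edges, a
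contradiction.

Hence deleting $E_0$ leaves a forest, and $Z(\Omega)$ is computable in time
$2^{|E_0|}\,\mathrm{poly}(n)=n^{O(d)}$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that the Boolean \hol\ dichotomy, and in particular the dichotomy for
$\holodd$, holds on simple graphs whose girth and cyclic edge-connectivity are
logarithmic. Unless \#P is contained in FP, this order of growth cannot be increased. On
every finite domain, constant lower bounds on the two parameters never change the
complexity of a \hol\ problem. Any future classification on a larger domain may therefore
be proved with loops and parallel edges, and will then hold on $k$-solid graphs as well.

Two questions remain open. The first is whether the logarithmic bound extends to larger
domains. There, the cover in Lemma~\ref{lem:seed} still has nonzero value, but our
treatment of a singular wire uses dimension two. The second is to determine the best
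constant $c(\F)$, and in particular whether it can be chosen to depend only on the
largest arity.

\end{document}
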